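# Closed formulae for Prym Hodge integrals and non-divisibility of the Jacobian class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Len, Molcho and Nabijou compute tautological projections of Prym classes recursively, and deduce that the Prym class does not divide the Jacobian class in base genera 7 to 10. We prove this in every genus $g\geqslant 7$. We also treat connected covers of arbitrary degree and monodromy over curves of positive genus: in dimension at least five, the projection of the Prym class divides that of the Jacobian class only in the Donagi–Smith case. The main input is a closed formula for the integrals of Prym lambda classes against the top two, on every moduli space of double covers.

## Introduction

### 0.1. Background

The lambda classes generate the tautological ring $R^\star(\overline{\mathcal A}_h)$ of a toroidal compactification of $\mathcal A_h$, and $R^\star(\mathcal A_h)=R^\star(\overline{\mathcal A}_h)/(\lambda_h)$. Both rings receive a projection, written $\operatorname{taut}$, from the corresponding Chow ring [Fab, CMOP]. Neither ring depends on the polarisation type.

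Len, Molcho and Nabijou [LMN] attach a Prym class to a moduli space of covers with fixed monodromy data, and give an algorithm for its projection. Let
$$\operatorname{Jac}_{g-1}\subseteq\operatorname{Prym}_g\subseteq\mathcal A_{g-1}$$
be the closures of the locus of Jacobians and of the locus of Prym varieties of étale double covers of genus $g$ curves. By a computer calculation they show that $[\operatorname{Prym}_g]\nmid[\operatorname{Jac}_{g-1}]$ for $g\in\{7,8,9,10\}$ [LMN, Theorem C].

### 0.2. Non-divisibility

Our first result removes the bound on the genus.

**Theorem A.** *For every $g\geqslant7$, the class $[\operatorname{Prym}_g]$ does not divide $[\operatorname{Jac}_{g-1}]$ in $CH^\star(\mathcal A_{g-1})$. For $g\geqslant 8$ it does not divide it in $H^\star(\mathcal A_{g-1};\mathbb Q)$ either.*

The range $g\geqslant 7$ is optimal, since $\operatorname{Prym}_6=\mathcal A_5$. Theorem A follows from a classification which allows all degrees and monodromy data.

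**Theorem B.** *Consider a Prym class arising from connected degree $d$ covers of curves of genus $g\geqslant1$ with $n$ marked points, whose Prym varieties have dimension $h\geqslant5$. Its tautological projection divides $\operatorname{taut}[\operatorname{Jac}_h]$ in $R^\star(\mathcal A_h)$ if and only if $(d,g,n)=(2,6,0)$.*

Base genus zero is excluded because there the Prym varieties are themselves Jacobians. In both theorems we quote the single case $(d,g,n)=(2,7,0)$ from [LMN]. All other cases are proved here.

### 0.3. Closed formula

Let $\overline{\mathcal R}_{g,n}$ be the space of connected admissible double covers with $n$ labelled branch points. Its Prym Hodge bundle $\widetilde{\mathbb E}$ has rank $h=g-1+n/2$. For odd $k$ put
$$q_k=\frac{(k+1)!}{B_{k+1}}\operatorname{ch}_k,\qquad \theta_k=2^{-k}-1,\qquad \Omega=\exp\Big(-\sum_{k\text{ odd}}u_kq_k\Big).$$
The $q_k$ generate the tautological ring. By Mumford's relation, in rank $h$ the class $q_{2h-1}$ is a nonzero multiple of $\lambda_{h-1}\lambda_h$, and all higher $q_k$ vanish.

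Define
$$R(z)=\exp\sum_{k\text{ odd}} u_kz^k=\sum r_az^a,\qquad V(z,w)=\frac{1-R(z)R(w)}{z+w}=\sum V_{ab}z^aw^b,$$
$$A_m=\sum_a\frac{r_a\,x^a}{(2a+1-2m)!!},\qquad L_m=\sum_{a,b}\frac{V_{ab}\,x^{a+b+1}}{(2a+1-2m)!!\,(2b+1-2m)!!}.$$
Write $A=A_0$ and $N=4^h$. A bar over a series denotes the substitution $u_k\mapsto\theta_ku_k$.

**Theorem C.** *For $h\geqslant2$ we have*
$$\int_{\overline{\mathcal R}_{g,n}}(q_{2h-1}\Omega)(\widetilde{\mathbb E})=\frac{2^{n-2}}{N}[x^g]\,\Phi_{h,n},\qquad \Phi_{h,n}=(N-1)A^{-2h}\bar A^{\,n}e^{4\bar L_0}+S_{h,n},$$
*where $S_{h,n}=0$ for $n\geqslant4$, and*
$$S_{h,2}=\bar A_1^2A^{-2h}-\frac{A_2A^{1-2h}}{2h-1},$$
$$S_{h,0}=\Big(\frac32+4\bar L_1+2L_1\Big)A^{-2h}-\frac h4A_2A^{-2h-1}+\frac{A_3A^{1-2h}}{4h-2}.$$

This determines the projection of every double cover Prym class modulo $(\lambda_{h-1},\lambda_h)$, without recursion. We do not obtain a closed form for the remaining coefficients.

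### 0.4. Proof strategy and earlier work

Inserting $q_{2h-1}$ kills almost every graph in the Grothendieck–Riemann–Roch expansion of $\Omega$. We evaluate the surviving vertex terms using the KdV wave functions.

The reduction to psi integrals follows Faber, Jarvis–Kimura and Tseng [Fab, JK, Tse]. Zhou [Zho] evaluated the ramified vertex terms without kappa classes. Our formula for these terms has the shape of Maulik's formula for the $A_1$ resolution [Mau], as the crepant resolution correspondence [Zho, Hu] leads one to expect. Étale covers also require integrals of $\operatorname{ch}_{2g-3}$ on $\overline{\mathcal M}_g$, for which related identities appear in [LX1]. The use of wave functions is in the spirit of [BDY], and our expansion is a formal analogue of the 't Hooft limit in [OS].

Divisibility would give a linear relation between derivatives of the polynomial in Theorem C and its counterpart for Jacobians. We exclude this by comparing denominators at a prime chosen according to $h$.

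### 0.5. Outline of the paper

Section 1 evaluates the required descendant integrals, and Section 2 proves Theorem C. Section 3 studies denominators. Section 4 proves Theorems A and B.

**Conventions.** We work over $\mathbb C$, with rational coefficients. We set $(-1)!!=1$, $(-3)!!=-1$ and $(-5)!!=1/3$. Psi and kappa classes are pulled back from the moduli space of base curves.

## 1. Descendant integrals

### 1.1. Setup

Let $F=\sum\epsilon^{2g-2}F_g(t_0,t_1,\dots)$ be the generating series of psi integrals, and let $\tau=e^F$. A prime denotes $\partial/\partial t_0$. Put $\tilde t_k=t_k-\delta_{k1}$, $U=\epsilon^2F''$, and
$$I(t,s)=\sum_k\tilde t_k(-s)^{-k}+\epsilon^2\sum_ks^{k+1}F_{t_k},\qquad W(s_1,s_2)=\epsilon^2\sum_{a,b}s_1^{a+1}s_2^{b+1}F_{t_at_b}.$$
In particular $I(0,s)=s^{-1}e^{\epsilon^2s^3/24}$.

Let $E=\xi^2/2$ and $\partial=d/dE$. Write $\operatorname{Res}f$ for the coefficient of $d\xi/\xi$ in $f\,dE$. Set
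$$\vartheta(\xi)=\sum_k\frac{\tilde t_k\xi^{2k+1}}{(2k+1)!!},\qquad[\xi]=\big(\epsilon(2k-1)!!\,\xi^{-2k-1}\big)_{k\geqslant0},$$
$$\varphi_\pm=\xi^{-1/2}e^{\pm\vartheta/\epsilon}\frac{\tau(t\mp[\xi])}{\tau(t)},\qquad\mathcal X(\xi,\eta)=e^{(\vartheta(\xi)+\vartheta(\eta))/\epsilon}\frac{\tau(t-[\xi]-[\eta])}{\tau(t)}.$$

By the Witten–Kontsevich theorem [Kon], $\tau$ is a KdV tau function. We use the following standard facts [Dic, BDY].

**(a) Lax equations.** We have $\epsilon^2\varphi_\pm''+2U\varphi_\pm=2E\varphi_\pm$. Each $t_k$-derivative of $\varphi_\pm$ is a combination of $\varphi_\pm$ and $\varphi_\pm'$, with coefficients polynomial in $E$ and independent of the sign.

**(b) Differential Fay identity.** Put $\{f_1,f_2\}=\epsilon(f_1'f_2-f_1f_2')$. For signs $a,b$,
$$\{\varphi_a(\xi),\varphi_b(\eta)\}=(a\xi-b\eta)(\xi\eta)^{-1/2}\mathcal X(a\xi,b\eta).$$

**(c) Lenard recursion.** We have $(2s\partial_s-1)I''=s\,(U'I'+2UI''+\epsilon^2I''''/4)$.

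**(d) String equation.** The operator $\mathsf S=-\sum\tilde t_{k+1}\partial_{t_k}$ satisfies $\mathsf SF=t_0^2/2\epsilon^2$. Hence $(\mathsf S+\partial)\varphi_\pm=0$.

### 1.2. A residue identity

Put $\rho_{ab}=\{\partial\varphi_a,\varphi_b\}$. From (a) and (b) we obtain
$$\rho_{\pm\pm}=\pm\xi^{-2}\mathcal X(\pm\xi,\pm\xi),\qquad\rho_{+-}=\rho_{-+}=\tfrac2\epsilon I(t,-\partial)\xi^{-1},\qquad\rho_{ab}'=\tfrac2\epsilon\varphi_a\varphi_b.\tag{1}$$
The operator $\partial$ is invertible on odd Laurent series in $\xi^{-1}$. It is also invertible on Laurent series in $\xi^{-1}$ multiplied by $e^{\pm2\xi^3/3\epsilon}$. Negative powers of $\partial$ can therefore be applied to each $\rho_{ab}$, coefficientwise in $t$.

**Lemma 1.1.** *For independent sets of variables $t,t^*$,*
$$[s^m]\,I(t,s)I(t^*,-s)=\frac{\epsilon^2}4\operatorname{Res}\big(\rho_{++}(t)\,\partial^{-m}\rho_{--}(t^*)\big).$$

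*Proof.* A superscript $0$ denotes restriction to $t=0$. There $\varphi_\pm'=-\partial\varphi_\pm$ and $\epsilon^2\partial^2\varphi_\pm=2E\varphi_\pm$. Hence $f=\varphi^0_a\varphi^0_b$ satisfies $\epsilon^2\partial^3f=8E\partial f+4f$, and $\partial\rho^0_{ab}=-2f/\epsilon$. It follows that
$$E\rho_{ab}^0=\big(\tfrac{\epsilon^2}8\partial^2+\tfrac32\partial^{-1}\big)\rho^0_{ab}.\tag{2}$$

By (a) and the symmetry of $\rho_{ab}$, each $t$-coefficient of $\rho_{ab}$ is a combination of $f,\partial f,\partial^2f$. The coefficients are polynomial in $E$ and independent of $a,b$. By (2) there is therefore a single series $Q\in\mathbb Q[\epsilon^{\pm1},s^{\pm1}][[t]]$ with $\rho_{ab}=Q(t,-\partial)\rho_{ab}^0$. Taking $(a,b)=(+,-)$ gives $I(t,s)=Q(t,s)I(0,s)$, so
$$I(t,s)I(t^*,-s)=-s^{-2}Q(t,s)Q(t^*,-s).$$

Let $\mu_k=\operatorname{Res}(\rho^0_{++}\partial^k\rho^0_{--})$. Compute $\operatorname{Res}(E\rho^0_{++}\partial^{k+1}\rho^0_{--})$ by applying (2) to either factor and integrating by parts. Comparing the two results gives $(k-2)\mu_k=0$. The leading terms in (1) give $\mu_2=-4/\epsilon^2$. The residue in the statement is thus $\mu_2[s^{m+2}]Q(t,s)Q(t^*,-s)$. ∎

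### 1.3. Kappa classes

Define the point $t^\circ$ by $\sum\tilde t^\circ_kz^k=-zR(z)$. Evaluating a descendant series at $t^\circ$ inserts the class $\exp(-\sum u_k\kappa_k)$. At this point
$$y:=-\partial\vartheta=\xi A(\xi^2),\qquad \partial^2y=\xi^{-3}A_2(\xi^2).$$

Since $t_0^\circ=0$, the series $F_0$ vanishes to order three at $t^\circ$. Hence the quotients of tau functions in $\mathcal X$ are $1+O(\epsilon)$ at the points $t^\circ\pm\epsilon v$. To leading order, $\partial$ acts on $\rho_{--}$ as multiplication by $2y/\epsilon$. Lemma 1.1 therefore gives
$$[s^{2h}]I(t^\circ+\epsilon v,s)I(t^\circ-\epsilon v,-s)=-\Big(\frac\epsilon2\Big)^{2h+2}\operatorname{Res}\frac{\exp\big(4\sum_k\frac{v_k\xi^{2k+1}}{(2k+1)!!}\big)}{\xi^4y^{2h}}+O(\epsilon^{2h+3}).\tag{3}$$

Fix $h\geqslant2$. For a series $f$ in $m$ psi classes, put
$$H_{g,m}[f]=\int_{\overline{\mathcal M}_{g,m}}q_{2h-1}(\mathbb E)\,e^{-\sum u_k\kappa_k}f.$$
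This vanishes for $g<h$. For $g=h$ we use Faber's intersection number formula (see [LX2] for a proof):
$$\int_{\overline{\mathcal M}_{h,m}}q_{2h-1}\prod\psi_i^{a_i}=\frac2N\frac{(2h+m-3)!}{(2h-1)!\prod(2a_i-1)!!},\qquad a_i\geqslant1,\quad\sum(a_i-1)=h-2.$$
By the string equation, it remains true when one $a_i$ is zero. When two are zero and the others are at least two, $(2h+m-4)!$ must be added to the numerator. Summing over insertions of $t^\circ$ gives
$$\begin{aligned}H_{h,0}[1]&=\frac2N[x^{h-2}]\frac{A^{2-2h}}{(2h-1)(2h-2)},\\ H_{h,1}[\psi^a]&=\frac2N[x^{h-1}]\frac{x^aA^{1-2h}}{(2h-1)(2a-1)!!},\\ H_{h,2}[\psi_1^a\psi_2^b]&=\frac2N[x^h]\Big(\frac{x^{a+b}A^{-2h}}{(2a-1)!!(2b-1)!!}+\delta_{a+b,0}\frac{A^{1-2h}}{2h-1}\Big).\end{aligned}\tag{4}$$

We need one integral in the next genus.

**Proposition 1.2.** *We have*
$$H_{h+1,0}[1]=\frac1N[x^{h+1}]\Big(\frac{A^{-2h}}4-\frac h{24}A_2A^{-2h-1}+\frac{(3-r_1x)A^{1-2h}}{12(2h-1)}\Big).$$

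*Proof.* Put $m=2h$ and $W_m=[s^m]W(s,-s)$. By Mumford's formula, the descendant series of $q_{2h-1}$ is
$$\mathsf H(t)=-\tfrac1{2\epsilon^2}[s^m]I(t,s)I(t,-s)-\tfrac12W_m.\tag{5}$$
We want its coefficient of $\epsilon^m$ at $t^\circ$. The first term is given by (3), so it remains to treat $W_m$.

*Step 1: a residue formula.* Apply $\sum s_2^{b+1}\partial_{t_b}$ to (c) at $s=s_1$. Add the same equation with $s_1,s_2$ exchanged, and set $s_1=-s_2=s$. Writing $I_\pm=I(t,\pm s)$, we obtain
$$(2m-2)W_m''=[s^{m-1}](I_+'I_-''-I_+''I_-')'.$$

Let $E^*=\eta^2/2$, $\delta=E^*-E$ and $w=\{\varphi_+(\xi),\varphi_-(\eta)\}$. Put
$$\Lambda_l(f)=\operatorname{Res}\,(\partial_{E^*}^{-l}f)|_{\eta=\xi},$$
so that $\Lambda_l(\delta f)=-l\Lambda_{l+1}(f)$. Lemma 1.1 and (1) give
$$[s^l]I'(t,s)I'(t^*,-s)=\Lambda_l\big(\varphi_+^2(t,\xi)\varphi_-^2(t^*,\eta)\big),$$
while (a) gives $(w^2)'=2\delta\big(\varphi_+^2(\varphi_-^2)'-(\varphi_+^2)'\varphi_-^2\big)$. Consequently
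$$\Delta=4(m-1)(m-2)W_m+\Lambda_{m-2}(w^2)$$
satisfies $\Delta''=0$. By (d) we also have $\mathsf S\Delta=0$, since $\mathsf SW(s,-s)=-s^2$ and $m\geqslant 4$.

A series killed by both $\partial_{t_0}$ and $\mathsf S$ is constant. Indeed, identify forms of degree $l$ in $t$ with symmetric series in $z_1,\dots,z_l$. Then $\sum t_{k+1}\partial_{t_k}$ becomes multiplication by $\sum z_i$, which is injective. Thus $\Delta'$ is constant, and it is zero because $\Delta'(0)=(\mathsf S\Delta)(0)$. Hence $\Delta=\Delta(0)$. By homogeneity this is a multiple of $\epsilon^{2(m-1)/3}$, so it does not contribute to $\epsilon^m$.

*Step 2: expansion.* By (b), $w^2=(\xi+\eta)^2\mathcal X(\xi,-\eta)^2/\xi\eta$. Expand about the midpoint $M=(E+E^*)/2$, now evaluating $\xi$ and $y$ at $M$. Since $dF_1=(dt_1-r_1dt_0)/24$ at $t^\circ$,
$$w^2=4e^{2y\delta/\epsilon}\Big(1+\frac{\delta^3\partial^2y}{12\epsilon}+\frac{\delta^2}{4\xi^4}-\frac{\epsilon\delta(3-r_1\xi^2)}{12\xi^5}+\cdots\Big).$$
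The omitted terms have total degree at least three in $(\epsilon,\delta)$.

We have $\partial_{E^*}=\partial_\delta+\partial_M/2$, and total $M$-derivatives have no residue. So we may replace $\partial_{E^*}$ by $\partial_\delta$ in $\Lambda_{m-2}$. Now use
$$\partial_\delta^{-l}(\delta^ae^{c\delta})|_{\delta=0}=\partial_c^a\,c^{-l}.$$
The coefficient of $\epsilon^m$ in $-W_m/2$ is then
$$\frac1{2N}\operatorname{Res}\Big(-\frac{m\,\partial^2y}{24\,y^{m+1}}+\frac1{4\xi^4y^m}+\frac{3-r_1\xi^2}{6(m-1)\xi^5y^{m-1}}\Big).$$
The first term of (5) doubles the middle summand. Substituting $x=\xi^2$ proves the claim. ∎

## 2. Closed formula

### 2.1. Vertex terms

Consider the space $\overline{\mathcal M}_{g,m}(\mathcal BS_2)$ of all admissible double covers, including trivial ones. Call a marking or node *twisted* if the cover ramifies there. For a fixed even set of twisted markings, this space has degree $2^{2g-1}$ over $\overline{\mathcal M}_{g,m}$.

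Chiodo's formula [Chi] says that $q_k(\widetilde{\mathbb E})$ is given by Mumford's expression
$$\kappa_k-\sum_i\psi_i^k+\frac12\sum\iota_\star\frac{\psi^k+\hat\psi^k}{\psi+\hat\psi},$$
with the terms at twisted markings and nodes multiplied by $B_{k+1}(\frac12)/B_{k+1}=\theta_k$. Equivalently, one can combine [LMN, Theorem D] with Mumford's formula. When a boundary term is integrated over the space of covers of the normalised curve, the node contributes a factor of $2$.

**Proposition 2.1.** *Suppose that $2g-2+m=2h$ and that all $m$ markings are twisted. Then*
$$\int_{\overline{\mathcal M}_{g,m}(\mathcal BS_2)}q_{2h-1}(\widetilde{\mathbb E})e^{-\sum u_k\kappa_k}\prod\psi_i^{b_i}=2^{1-m}H_{g,m}\Big[\prod\psi_i^{b_i}\Big]+2^{m-2}\frac{N-1}N[x^g]A^{-2h}\prod\frac{x^{b_i}}{(2b_i+1)!!}.$$

*Proof.* Use variables $t$ for untwisted markings and $v$ for twisted ones, and weight genus $g$ by $(\epsilon/2)^{2g-2}$. The degree count shows that the partition function of psi integrals is $\tau(t+v)\tau(t-v)$. The class $q_k$ is inserted by the operator
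$$-\sum_a\big(\tilde t_a\partial_{t_{a+k}}+\theta_kv_a\partial_{v_{a+k}}\big)+\frac{\epsilon^2}4\sum_{a+b=k-1}(-1)^a\big(\partial_{t_a}\partial_{t_b}+\theta_k\partial_{v_a}\partial_{v_b}\big).$$
Change variables to $t\pm v$, and note that $(1+\theta_{2h-1})/2=1/N$. The descendant series of $q_{2h-1}(\widetilde{\mathbb E})$ becomes
$$\frac{\mathsf H(t+v)+\mathsf H(t-v)}N-\frac{N-1}{N\epsilon^2}[s^{2h}]I(t+v,s)I(t-v,-s).$$
Set $t=t^\circ$, replace $v$ by $\epsilon v$, and extract the coefficient of $\epsilon^{2h}$ using (3). Multiplying by $2^{2g-2}=2^{-m}N$ gives the formula. ∎

### 2.2. Proof of Theorem C

Exponentiating Chiodo's formula expresses $\Omega(\widetilde{\mathbb E})$ as a sum over stable graphs $\Gamma$ with twisted and untwisted edges [JPPZ]. A vertex carries $e^{-\sum u_k\kappa_k}$ and a branch point carries $\bar R(\psi)$. An untwisted edge carries $V$ and a twisted edge carries $\bar V$. Each term is integrated over the product of the vertex spaces of covers, with weight $2^{|E(\Gamma)|}/|\operatorname{Aut}\Gamma|$.

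If $n=0$ we must subtract the component of trivial covers. The terms in which every vertex cover is trivial then become integrals over spaces of curves, with weight $(2^{b_1(\Gamma)}-1)/(2|\operatorname{Aut}\Gamma|)$.

The class $q_{2h-1}(\widetilde{\mathbb E})$ restricts to a sum over vertices [LMN, Section 6.1]. A vertex $v$ contributes only if its bundle has rank $h_v\geqslant h$. Suppose it has $e_v$ untwisted half-edges. Then
$$2g_v-2+n_v=\begin{cases}2h_v+e_v&\text{if its cover is connected,}\\2h_v-2+e_v&\text{if its cover is trivial.}\end{cases}$$
These numbers are positive at all vertices and sum to $2h$. This leaves four kinds of term.

**(i) One vertex with connected cover and $l$ twisted loops.** The weight is $1/l!$. Summing the second term of Proposition 2.1 over $l$ gives
$$2^{n-2}\frac{N-1}N[x^g]A^{-2h}\bar A^{\,n}e^{4\bar L_0}.$$
The first term of Proposition 2.1 requires $n+2l\leqslant2$. For $n=2$ it contributes $\frac12H_{h,2}[\bar R(\psi_1)\bar R(\psi_2)]$. For $n=0$, after removing the trivial cover, it contributes $\frac32H_{h+1,0}[1]+\frac12H_{h,2}[\bar V]$.

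**(ii) A trivial vertex of genus $h$ with an untwisted loop.** Here $n=0$, and the contribution is $\frac14H_{h,2}[V]$.

**(iii) A trivial vertex of genus $h$ joined to a trivalent rational vertex.** For $n=2$ this gives $\frac12H_{h,1}[V(\psi,0)]$. For $n=0$ the rational vertex has a loop. The twisted and untwisted loops cancel, since $\frac12\bar V_{00}+\frac14V_{00}=0$.

**(iv) A trivial vertex of genus $h$ joined to an elliptic tail with connected cover.** Here $n=0$. The space of such tails has degree $3/2$ over $\overline{\mathcal M}_{1,1}$, so integrating over it gives
$$\tfrac1{16}[w^1]V(\psi,w)R(-w)=\tfrac1{16}\sum_{a\geqslant2}r_a\psi^{a-2}.$$
The contribution is $H_{h,1}$ of this series.

Now substitute (4) and Proposition 1.2. For $n=2$, the Kronecker term in (4) combines with (iii) to give the $A_2$ term of $S_{h,2}$. For $n=0$, the Kronecker terms in (i) and (ii) cancel, and (iv) combines with the last term of Proposition 1.2 to give the $A_3$ term of $S_{h,0}$. The other terms appear directly. ∎

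**Example 2.2.** The coefficient of $u_1u_5x^6$ in $\Phi_{5,0}$ is $3/25$, and $\int_{\overline{\mathcal A}_5}q_9q_5q_1=1/921600$. The degree of the Prym map in genus six is therefore
$$921600\cdot\frac{3}{25\cdot4^6}=27,$$
which is the theorem of Donagi and Smith [DS]. Similarly, the coefficient of $u_5x^5$ in $\Phi_{5,2}$ is $-17/50$. This recovers the class $3672\lambda_1$ tabulated in [LMN].

## 3. Denominators

### 3.1. Setup

From now on $n\leqslant6$. Put $P=P_{h,n}=[x^g]\Phi_{h,n}$, discarding the factor $N-1$ when $n\geqslant4$. Put
$$J=\frac{[x^{h-2}]A^{2-2h}}{2-2h}.$$
Since $q_{2h-1}$ vanishes on the boundary of $\overline{\mathcal M}_h$, formula (4) shows that $J$ is a nonzero multiple of $\int_{\overline{\mathcal M}_h}q_{2h-1}\Omega$.

All partitions below have odd parts. Write $\partial_k=\partial/\partial u_k$. For a partition $K=(k_1,\dots,k_l)$ and a polynomial $f$, put
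$$f(K)=\partial_{k_1}\cdots\partial_{k_l}f|_{u=0},\qquad\theta_K=\prod\theta_{k_i}.$$
Thus $r_{|K|}(K)=1$ and $\bar r_{|K|}(K)=\theta_K$. For $h\geqslant3$ we have $J\neq0$: the polynomial $(2h-3)!!\,J$ takes the value $1$ on $(h-2)$ if $h$ is odd, and the value $-4h(h-2)/3$ on $(h-3,1)$ if $h$ is even.

Fix a prime $p=2j+1$ with $p^2>2h+3$. Call $f$ *integral* if every $f(K)$ is $p$-integral. Say that $f$ has *order at most $e$* if $p^ef$ is integral. Congruences are modulo $p$ in this sense. Integral polynomials form a ring, which contains the divided powers of its elements without constant term.

For $D\leqslant h+1$, the number $1/(2D+1)!!$ has order $\lfloor(D+j+1)/p\rfloor$. This gives two bounds.

- **(O1)** The coefficient of $x^D$ in any product of $A^{-1}$, $A_m$, $L_m$, their barred versions and $e^{4\bar L_0}$ has order at most $\lfloor D/j\rfloor$.
- **(O2)** The coefficients of $x^D$ in $L_m$ and $\bar L_m$ have order at most $1+\lfloor D/p\rfloor$.

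The relation $(z+w)V=1-R(z)R(w)$ also gives
$$2(D-2m)\,[x^D]L_m=-[x^D]A_{m+1}^2\qquad(D\geqslant1).\tag{6}$$

### 3.2. Primes near $2h$

Suppose that $p\leqslant2h-1$ and that $i=g-j$ satisfies $0\leqslant i<j$. Put $e_k=1/(2^kk!)$ for $k\geqslant0$, and $e_k=0$ for $k<0$. Then $p!!/(p+2k)!!\equiv e_k$ in our range.

Since $g<2j$, each term of $P$ has at most one non-integral factor. Hence $P^*=p!!\,P$ is integral. It is congruent to the first variation of $P$ under
$$\delta A_m=\sum_ke_{k-m}r_{j+k}x^{j+k},\qquad\delta\bar A_m=\sum_ke_{k-m}\bar r_{j+k}x^{j+k},$$
where the variations of $L_m$ and $\bar L_m$ are read off from (6). When $p=2h-1$, the quotient $e_{-1}/(2h-1)$ arising from $S_{h,n}$ stands for $p!!/((p-2)!!\,p)=1$. We obtain
$$P^*\equiv\sum_{l=0}^i\big(X_l\,r_{g-l}+Y_l\,\bar r_{g-l}\big),\tag{7}$$
with $X_l,Y_l$ of weighted degree $l$ in $u$. They depend only on $(n,i)$, because
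$$j\equiv-\tfrac12,\qquad2h\equiv2i-3+n,\qquad N\equiv4^{\,i-1+n/2}.$$

The following expansions suffice for the cases we need:
$$4\bar L_0=2u_1x-\tfrac13u_1^2x^2+\big(\tfrac4{135}u_1^3+\tfrac7{90}u_3\big)x^3+\cdots,$$
$$4\bar L_1+2L_1=-3u_1^2x^2-\big(\tfrac23u_1^3+\tfrac12u_3\big)x^3+\cdots.$$
Substitution gives Table 1. The only term of degree four is $X_4=-5P_{3,0}$, for $(n,i)=(0,4)$. It vanishes because $\dim\mathcal R_{4,0}>\dim\mathcal A_3$.

**Table 1.**

| $(n,i)$ | $\sum X_l$ | $\sum Y_l$ |
|---|---|---|
| $(0,2)$ | $-\frac{141}{32}-\frac34u_1$ | $-12-36u_1$ |
| $(0,3)$ | $\frac{31}{32}-\frac74u_1$ | $1-2u_1-9u_1^2$ |
| $(0,4)$ | $-\frac{1079}{1536}-\frac{93}{32}u_1+\frac{91}{24}u_1^2-\frac54u_3$ | $-\frac76-\frac{57}{10}u_1+\frac{19}{10}u_1^2+\frac{111}{10}u_1^3-11u_3$ |
| $(2,1)$ | $-\frac72$ | $-19+9u_1$ |
| $(2,2)$ | $-\frac{53}8-3u_1$ | $-\frac{61}4-\frac{101}2u_1+\frac94u_1^2$ |
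| $(2,3)$ | $-\frac{109}{16}+\frac{47}3u_1+12u_1^2$ | $-\frac{389}{40}+\frac{3079}{120}u_1+\frac{4187}{40}u_1^2-\frac{111}{40}u_1^3+\frac{11}4u_3$ |
| $(4,0)$ | $-1$ | $4$ |
| $(4,1)$ | $-\frac32$ | $-6+2u_1$ |
| $(6,0)$ | $-3$ | $6$ |
| $(6,1)$ | $-\frac52+5u_1$ | $-5-3u_1$ |

Suppose $K$ has $a$ ones and $c$ threes, and that its other parts exceed $i$. Then (7) reads
$$P^*(K)\equiv\chi(a,c)+\theta_K\,\sigma(a,c).\tag{8}$$
The polynomial $\chi$ is obtained from $\sum X_l$ by replacing powers of $u_1$ and $u_3$ with the corresponding falling factorials of $a$ and $c$. The polynomial $\sigma$ is obtained from $\sum Y_l$ in the same way, after substituting $u_k\mapsto u_k/\theta_k$.

We normalise $J$ similarly. If $p\leqslant2h-3$, then
$$J^*:=p!!\,J\equiv\sum_ke_k\,r_{j+k}\,[x^{h-2-j-k}]A^{1-2h}.$$
If $p=2h-1$, then $A^p\equiv1$ in the relevant degrees, so $J^*:=(p-2)!!\,J\equiv r_{h-2}$. In particular,
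$$J^*(K)\equiv\begin{cases}1&\text{if }p=2h-1\text{ or }2h-3,\\ \frac12-\frac43a&\text{if }p=2h-5.\end{cases}\tag{9}$$
In general, the residue of $J^*(K)$ depends only on the parts of $K$ that are at most $h-2-j$. It is nonzero if there are no such parts.

The next lemma separates the two terms of (8).

**Lemma 3.1.** *Let $p\geqslant13$ and $l\geqslant1$. There are two partitions $K_1,K_2$ of $s$, with all parts greater than $l$ and with $\theta_{K_1}\not\equiv\theta_{K_2}$, in each of the following cases:*

1. *$s$ is even and $s\geqslant2l+8$;*
2. *$s\geqslant3l+12$;*
3. *$l=1$ and $s\geqslant9$.*

*Proof.* Let $s=2b$. If $b$ is odd, take $(b,b)$ and $(b+2,b-2)$. If $b$ is even, take $(b+1,b-1)$ and $(b+3,b-3)$. The differences $\theta_{K_1}-\theta_{K_2}$ are $2^{-b}\cdot\frac94$ and $2^{-b}\cdot\frac{45}8$ respectively.

For odd $s$, append to such a pair an odd part $k\in(l,l+4]$ with $\theta_k\not\equiv0$. One exists because $4\not\equiv1$, and for $l=1$ we may take $k=3$. Finally, the pairs $(9),(3^3)$ and $(11),(5,3^2)$ give the differences $-21/64$ and $-33/128$. ∎

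### 3.3. Primes near $h/2$

In this subsection $n=0$, $p\geqslant13$, and
$$2p+2\leqslant h\leqslant\frac{5p-7}2.\tag{10}$$
Equivalently, $4j+4\leqslant h\leqslant5j-1$. The integers from $2h-2$ to $2h+3$ lie strictly between $4p$ and $5p$, so they are units.

**Lemma 3.2.** *For odd $m\geqslant p+2$, the polynomial $\partial_mJ$ has order at most $3$. So does $\partial_mP$ if $m>p+2$. Moreover, there is a rational number $C$ of order exactly $2$ such that*
$$\partial_{p+2}P-C\,[x^{h-p-1}]A^{-2h}$$
*has order at most $3$.*

*Proof.* By the Leibniz rule, each term is the coefficient of $x^D$ in the derivative of one basic series, multiplied by a cofactor of degree at most $5j-D$. Here $D\geqslant m\geqslant2j+3$.

Suppose the differentiated series is $A_l$ or $\bar A_l$. If $D\leqslant3j$, its coefficient has order at most $1$, and the cofactor has order at most $2$ by (O1). If $D>3j$, the bounds are $2$ and $1$.

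Suppose it is $L_l$ or $\bar L_l$. If $p\nmid D-2l$, then (6) reduces us to the previous case. If $D\in\{2p,2p+2\}$, the coefficient has order at most $3$ by (O2), and the cofactor has degree less than $j$, so it is integral.

The only remaining case is $l=1$ and $D=m=p+2$. By (6) it gives the displayed term, with
$$C=\frac{4\theta_{p+2}+2}{p\,(2p+1)!!}.$$
The numerator is congruent to $-3/2$. ∎

**Lemma 3.3.** *Let $\alpha,\beta$ be coprime integers. Then $(\alpha\partial_1^3+\beta\partial_3)[x^{h-p-1}]A^{-2h}$ has order exactly $2$. Also, $\partial_bJ$ has order exactly $3$ for some odd $b>p+2$.*

*Proof.* Suppose $D=b+j+l$, with $b$ odd and $0\leqslant l\leqslant2$, and suppose $(2D+1)!!/(2b+1)!!$ is a unit. We have
$$\partial_b[x^D]A^{-\nu}=-\nu\,[x^{j+l}]A^{-\nu-1}\sum_k\frac{r_kx^k}{(2b+2k+1)!!}.$$
Take the polar part of $A^{-\nu-1}$ as in Section 3.2. For a partition $K$ of $j+l$ with $a$ ones, this gives
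$$p!!\,(2b+1)!!\,\big([x^D]A^{-\nu}\big)(b,K)\equiv\nu(\nu+1)f(a),\tag{11}$$
where $f(a)=e_l+e_{l-1}m_1a+e_{l-2}m_2a(a-1)$ and
$$A^{-\nu-2}\Big(1+\frac{r_1x}{2b+3}+\frac{r_2x^2}{(2b+3)(2b+5)}\Big)=1+m_1u_1x+m_2u_1^2x^2+\cdots.$$

For the first claim, take $D=h-p-1\in[2j+2,3j-3]$ and $\nu=2h$. Choose $l\in\{1,2\}$ so that $b$ is odd. Then $p$ divides each of $(2b+1)!!$ and $(2D+1)!!$ exactly once, and $2b+1\equiv\nu-2l$. If $l=1$, then
$$m_1\equiv-\frac{(\nu+3)(\nu-1)}{3\nu}\not\equiv0.$$
If $l=2$, then
$$m_1\equiv\frac{7-\nu^2}{3(\nu-2)},\qquad m_2\equiv\frac{(\nu^2-9)(5\nu^2+12\nu-5)}{90\nu(\nu-2)}.$$
If both vanished we would have $\nu^2\equiv7$ and $\nu\equiv-5/2$, which forces $p=3$. So in either case $f$ is nonconstant modulo $p$.

It follows that $\alpha f(a+3)+\beta f(a)$ is a nonzero polynomial modulo $p$, of degree at most $l$. Among the partitions of $s=j+l-3$, the number of ones takes the values $s$ and $s-3$, and also $s-5$ if $l=2$. One of these values is not a root, which proves the first claim.

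For the second claim, take $D=h-2$ and $\nu=2h-2$. Choose $l\in\{0,1\}$ so that $b$ is odd. Then $b\geqslant3j+1>p+2$, and both double factorials are divisible by exactly $p^2$. Apply (11) to a partition without ones, for which $f(0)=e_l$ is a unit. ∎

## 4. Non-divisibility

### 4.1. Étale double covers

**Proposition 4.1.** *For $n=0$ and $h\geqslant7$, the polynomials $\partial_1^3P$, $\partial_3P$ and $J$ are linearly independent.*

*Proof.* Since $J\ne0$, any relation can be written as
$$(\alpha\partial_1^3+\beta\partial_3)P=\kappa J,\tag{12}$$
with $\alpha,\beta$ coprime integers and $\kappa\in\mathbb Q$.

*Case 1: some prime $p\geqslant13$ satisfies (10).* Apply $\partial_b$ to (12), with $b$ as in Lemma 3.3. The left side has order at most $3$ by Lemma 3.2, so $\kappa$ is $p$-integral. Now apply $\partial_{p+2}$ instead. By the same two lemmas, the left side has order $4$ and the right side has order at most $3$. This is a contradiction.

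Nagura's theorem [Nag] gives a prime in $(x,6x/5)$ for every $x\geqslant25$. Taking $x=(2h+7)/5$ shows that Case 1 covers all $h\geqslant134$. The primes $23,29,31,37,43,47,53,59$ cover $48\leqslant h\leqslant133$, apart from $55\leqslant h\leqslant59$ and $h=75$.

*Case 2: $7\leqslant h\leqslant47$, $55\leqslant h\leqslant59$, or $h=75$.* Let $p$ be the largest prime at most $2h-1$. Then $i\in\{2,3,4\}$. Since $J^*\not\equiv0$, equation (12) gives a congruence
$$\alpha P^*(K,1^3)+\beta P^*(K,3)\equiv\kappa^*J^*(K)\tag{13}$$
for every partition $K$ of $h-2$, with $\kappa^*$ independent of $K$.

Take $K=(K_1,1^a)$ and $K=(K_2,1^a)$, where $K_1,K_2$ come from Lemma 3.1(1). Use $l=1$ if $i\leqslant3$, and $l=3$ if $i=4$. Subtract the two congruences. By (8), (9) and the identity $\theta_3=7\theta_1^3$,
$$\alpha\,\sigma(a+3,0)+7\beta\,\sigma(a,1)\equiv0.\tag{14}$$
This holds for all $a\geqslant 0$ of the parity of $h$, with $a\leqslant h-12$ if $i\leqslant 3$ and $a\leqslant h-16$ if $i=4$. For $h\geqslant15$ and $h\neq18$, there are at least $i$ such values of $a$.

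By Table 1, $\sigma$ has degree $i-1$ in $a$, with leading coefficient $72$, $-36$ or $-444/5$. This is a unit, since $(i,p)=(4,37)$ does not occur. The variable $c$ appears only for $i=4$, and then only in the constant term. Hence (14) holds identically in $a$. Its top coefficient gives $\alpha+7\beta\equiv0$, and its next coefficient then gives $\alpha\equiv0$. This contradicts coprimality.

For each of the nine remaining values of $h$, Table 2 lists three partitions $K$ on which $J^*$ has the same residue. It also lists the points $(P^*(K,1^3),P^*(K,3))\in\mathbb F_p^2$, computed from (8). They are scaled by $-32/3$, $32$ and $1$ for $i=2$, $3$ and $4$ respectively.

**Table 2.**

| $h$ | $p$ | Partitions | Points |
|---|---|---|---|
| 7 | 13 | $(5),\ (3,1^2),\ (1^5)$ | $(9,6),\ (5,8),\ (3,5)$ |
| 8 | 13 | $(3^2),\ (5,1),\ (3,1^3)$ | $(11,12),\ (9,12),\ (3,11)$ |
| 9 | 17 | $(7),\ (3^2,1),\ (5,1^2)$ | $(3,3),\ (4,0),\ (15,9)$ |
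| 10 | 19 | $(5,3),\ (7,1),\ (3^2,1^2)$ | $(13,15),\ (11,11),\ (6,15)$ |
| 11 | 19 | $(9),\ (3^3),\ (5,3,1)$ | $(6,11),\ (10,3),\ (15,14)$ |
| 12 | 23 | $(7,3),\ (5^2),\ (9,1)$ | $(20,22),\ (19,17),\ (10,20)$ |
| 13 | 23 | $(11),\ (5,3^2),\ (7,3,1)$ | $(1,8),\ (17,13),\ (0,5)$ |
| 14 | 23 | $(7,5),\ (9,3),\ (3^4)$ | $(15,15),\ (14,19),\ (16,1)$ |
| 18 | 31 | $(11,5),\ (9,7),\ (5^2,3^2)$ | $(19,26),\ (5,2),\ (1,8)$ |

In no row are the three points collinear. This contradicts (13). ∎

### 4.2. Ramified double covers

**Proposition 4.2.** *Let $n\in\{2,4,6\}$, $k=3-n/2$ and $h\geqslant5$. Then $\partial_1^kP$ and $J$ are linearly independent.*

*Proof.* Choose a prime as in Section 3.2, and write $\sigma(a)=\sigma(a,0)$. By the subtraction argument above, it suffices to find $a\geqslant0$ such that $\sigma(a+k)\not\equiv0$ and Lemma 3.1 applies to $s=h-2-a$. Here we use $l=1$ if $i\leqslant2$, and $l=i$ otherwise.

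We first compute $Y_0$ and $Y_1$ for arbitrary $i$, using $e_{i-1}\equiv(2g+1)e_i$. For $n\geqslant4$ we find $Y_0\equiv e_i(n-8-4/g)$. For $n=4$ we also find $Y_1\equiv e_{i-1}u_1(8g^2+14g-6)/(3g)$. Thus
$$\sigma(0)\equiv-\frac{2e_i(g+2)}g\quad(n=6),\qquad\sigma(1)\equiv-\frac83e_i(4g+1)(g+2)\quad(n=4).\tag{15}$$
For $n=2$ we find
$$Y_0\equiv e_i\Big(4h+2-(N-1)\frac{6h+4}h\Big),$$
$$Y_1\equiv e_{i-1}u_1\Big((N-1)\frac{4h^3-7h^2-3h+2}{h(h-1)}-\frac{(2h-1)(4h+3)}3\Big).$$
Eliminating $N$ shows that these two vanish together only if $p\mid7h^2+3h-1$.

*Case 1: $h\geqslant48$.* The interval $(5h/3,2h)$ contains two primes. For $h\leqslant70$ this is seen by inspection. For larger $h$ it follows from [RW], which gives a prime in $(x,14x/13]$ for each integer $x\geqslant118$. Both primes satisfy $h\geqslant4i+14$.

For $n=4,6$, take the smaller prime and $a=0$. The expressions in (15) are then units.

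For $n=2$, the two primes cannot both divide the odd number $7h^2+3h-1$, since the quotient would lie strictly between $1$ and $3$. For one of them, $\sigma$ is therefore a nonzero polynomial of degree at most $i$. Some $a\leqslant i$ has $\sigma(a+2)\not\equiv0$, and Lemma 3.1(2) applies.

*Case 2: $11\leqslant h\leqslant47$ and $(n,h)\neq(2,14)$.* Take $a=0$, and let $p$ be the largest prime at most $\min(2h-1,2g+1)$. For $n=4,6$ we have $i\leqslant2$, and the expressions in (15) are units. For $n=2$ we have $i=1,2$ or $3$, and Table 1 gives respectively
$$\sigma(2)=-55,\qquad \frac{819}4,\qquad \frac{17401}{24}.$$
These are units at the primes that occur. Lemma 3.1 applies in each case.

*Case 3: $5\leqslant h\leqslant10$ or $(n,h)=(2,14)$.* Choose $p$ as in Case 2. For $h\leqslant10$ take $K_1=(1^{h-2})$ and $K_2=(3,1^{h-5})$. For $h=14$ take $K_1=(7,5)$ and $K_2=(9,3)$. We evaluate the minor
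$$P^*(K_1,1^k)J^*(K_2)-P^*(K_2,1^k)J^*(K_1)$$
by (8) and (9). For $i=0$ it is $-6n\,\theta_1^g$. For $(n,i)=(2,1)$, where $p\geqslant11$, it is $-210\,\theta_1^h$. The other cases are as follows.

| $(n,h)$ | $(6,6)$ | $(6,9)$ | $(4,5)$ | $(4,8)$ | $(2,5)$ | $(2,8)$ | $(2,14)$ |
|---|---|---|---|---|---|---|---|
| $p$ | 7 | 13 | 7 | 13 | 7 | 13 | 23 |
| Minor | 3 | 8 | 3 | 8 | 6 | 2 | 9 |

The minor is nonzero in every case. ∎

### 4.3. Proof of Theorem B

For $(d,g,n)=(2,6,0)$ the Prym class is $27$ times the fundamental class, so divisibility holds.

Conversely, suppose that $\gamma\cdot\operatorname{taut}[\operatorname{Prym}]=\operatorname{taut}[\operatorname{Jac}_h]$. The right side is nonzero because $J\neq0$. Hence every marking is a branch point, since otherwise the Prym class vanishes. Comparing degrees gives $3g-3+n\geqslant3h-3$.

If $d\geqslant3$, Riemann–Hurwitz gives $h\geqslant2(g-1)+n/2$. Then $3g-3+n\leqslant2h<3h-3$, a contradiction. So $d=2$, and we may take $\gamma$ homogeneous of degree $3-n/2$. In particular $n\leqslant6$.

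Write $\gamma$ as a polynomial in $q_1$ and $q_3$. Multiply the assumed equality by $q_{2h-1}\Omega$ and integrate over the compactification. This is well defined because $q_{2h-1}\lambda_h=0$, and the polarisation type affects only an overall nonzero factor. Multiplication by $q_k$ acts on $\Omega$ as $-\partial_k$. By Theorem C, $J$ is therefore a multiple of $\gamma(-\partial_1,-\partial_3)P$.

This contradicts Proposition 4.2 if $n>0$, and Proposition 4.1 if $n=0$ and $h\geqslant7$. The case $n=0$, $h=6$ is excluded in [LMN, Section 7.2]. Only $(2,6,0)$ remains. ∎

### 4.4. Proof of Theorem A

The case $g=7$ is part of [LMN, Theorem C]. For $h=g-1\geqslant7$ we use the stability argument of [LMN]. Suppose that
$$[\operatorname{Prym}_g]\cdot\gamma=[\operatorname{Jac}_h]$$
for some $\gamma\in H^6(\mathcal A_h;\mathbb Q)$. By Borel's theorem, $H^k(\mathcal A_h;\mathbb Q)$ is tautological for $k\leqslant h-1$ [Tsh]. So $\gamma$ is tautological.

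Extend both sides to a smooth toroidal compactification. Their difference is a Gysin image from a resolution of the boundary [Del, Corollaire 8.2.8]. The class $\lambda_h$ vanishes on the boundary [CMOP, Theorem 3]. Hence the two sides have the same $\lambda_h$-pairing with every tautological class, which means that
$$\gamma\cdot\operatorname{taut}[\operatorname{Prym}_g]=\operatorname{taut}[\operatorname{Jac}_h].$$
The Prym map is generically finite onto its image, so $[\operatorname{Prym}_g]$ is a nonzero multiple of the Prym class. This contradicts Theorem B. Non-divisibility in cohomology implies non-divisibility in Chow. ∎

**Remark 4.3.** Double covers with two branch points also give principally polarised Prym varieties. The same proof, with $\gamma\in H^4$, shows that their class does not divide $[\operatorname{Jac}_h]$ in Chow or in cohomology for any $h\geqslant5$.
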